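# A Fair Alternative: Minimizing Parity Transition Systems Modulo Alternating Simulation Equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers the reduction of finite control systems that carry a liveness condition, given by parity priorities on their transitions. The appropriate equivalence is fair alternating simulation equivalence, under which both quotienting and the removal of dominated moves are unsound. We show that exact minimization is nevertheless possible in polynomial time for every fixed number of priorities. The resulting system is canonical, and it has the fewest states among all equivalent systems, however many priorities they use. It is therefore the smallest model interchangeable with the original in every compositional synthesis problem. As an application, we prove the conjecture of Casares, Löding and Walukiewicz that canonical layered automata are minimal among all history-deterministic alternating parity automata.

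## 1 INTRODUCTION

The cost of synthesizing a controller for a composed system grows with the product of the sizes of its components. One therefore wants to replace each component by the smallest model that admits the same solvable control problems. Gleizer, Madnani and Mazo [1] achieved this for plain transition systems. They minimize modulo alternating simulation equivalence (ASE) by merging equivalent states, deleting dominated moves and discarding unreachable states.

Many components also carry a condition on infinite runs. An abstraction of a continuous plant may record that trajectories eventually leave a region [19], and a temporal specification becomes an automaton with an acceptance condition. Such components are compared by *fair* simulation [4, 5], for which the above method breaks down. Equivalent states may have to stay apart because they track progress towards different goals. A dominated move may have to stay because it must be taken eventually.

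We solve the minimization problem for these systems. Our algorithm first determines which equivalence classes every equivalent system must contain. It then measures progress along paths by a potential, makes that progress visible in the outputs, and recurses with one priority fewer. The main point is that the least advanced states of each class are an invariant of the class, although the potential depends on the system.

### 1.1 Related Work

Alternating simulation is due to Alur et al. [2]. Without fairness, minimization is solved in [3] for one player and in [1] for two. With fairness, quotienting is unsound [6], and existing reductions give no minimality guarantee [5, 7, 8].

Minimizing deterministic or nondeterministic history-deterministic (HD) Büchi automata is NP-hard [9, 10]. Two features separate our problem from these: priorities are placed on transitions, and the reduced system may give choices to both players.

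The closest positive results concern special classes. Abu Radi and Kupferman [11] minimize nondeterministic HD co-Büchi automata. Casares, Löding and Walukiewicz [12] extend this to *layered automata*, prove minimality within that class, and conjecture minimality among all HD alternating parity automata. Our theorem assumes neither history-determinism nor any shape of the competing system.

From [11, 12] we borrow the ideas of treating one priority at a time, keeping only extremal components, and saturating the transitions between them. Our potentials are variants of progress measures [13], and ranks are used to normalize HD automata in [14]. The relational form of the simulation game comes from coalgebraic automata theory [15].

### 1.2 Notation

We write $[k,d]=\{k,\dots,d\}$, and $R[Z]$ for the image of a set $Z$ under a relation $R$. Integer vectors are ordered lexicographically. *Signs* are ordered by $-<0<+$.

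## 2 PRELIMINARIES

### 2.1 Parity Transition Systems

Fix a finite set $\Sigma$ of external events. A *system* $S=(X,X_0,H,\delta)$ consists of a finite state set $X$, a nonempty set $X_0$ of initial states, an output map $H$ into a partially ordered set, and a formula $\delta(x,a)$ for each $x\in X$ and $a\in\Sigma$. Formulas are built with $\vee$ and $\wedge$, without constants, from *atoms* $(i,x')$. Here $i\ge0$ is an integer *priority* and $x'\in X$.

The controller resolves $\vee$, and the environment resolves $\wedge$ and chooses the initial state. A *path* follows one atom per event. An infinite path is *accepting* if the least priority occurring infinitely often is even.

A system is *explicit* if its formulas are in disjunctive normal form. Each disjunct, viewed as a set of atoms, is then an *action*. The non-blocking systems of [1] are the explicit systems with one event, priority 0 only, and outputs ordered by equality.

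### 2.2 Fair Alternating Simulation and Equivalence

The simulation game is played on pairs $(x,y)$ of states, possibly from different systems. A round has three moves.

1. Spoiler picks an event $a$.
2. Duplicator picks a relation $R$ between the atoms of $\delta(x,a)$ and those of $\delta(y,a)$. It must be *legal*: whenever $Z$ satisfies $\delta(x,a)$, the set $R[Z]$ satisfies $\delta(y,a)$.
3. Spoiler picks a pair in $R$, and play continues from its two states.

A play yields a left path $x_0x_1\dots$ and a right path $y_0y_1\dots$. Duplicator wins if $H(x_t)\le H(y_t)$ for all $t$, and the right path is accepting whenever the left one is. We write $x\preceq y$ if she has a winning strategy.

For explicit systems this is equivalent to the usual *four-move round*. After the event, Spoiler picks a left action $u$, Duplicator a right action $u'$, Spoiler an atom of $u'$, and Duplicator an atom of $u$. Indeed, a legal $R$ supplies such answers, and the outcomes of such answers form a legal $R$.

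After a finite play, a winning strategy leaves a *residual* strategy that wins from the current pair. Strategies $\sigma$ from $(x,y)$ and $\tau$ from $(y,z)$ have a *composition* $\sigma;\tau$. It offers the composed relation and remembers a middle atom for the chosen pair. Compositions of winning strategies are winning, so $\preceq$ is a preorder.

Let $\simeq$ be the induced equivalence and $[x]$ the *class* of $x$. Classes are partially ordered, and all states of a class have the same output. We write $n_c(S)$ for the number of states of $S$ in class $c$, and say that $S$ *contains* $c$ if $n_c(S)>0$.

A position $(x,y)$ with $x\simeq y$ is a *tie* of class $[x]$. The following fact is used throughout: **a tie of a composition of winning strategies is a tie of every factor.** This holds because the middle states lie between the outer ones.

Finally, $S\preceq S'$ means that each initial state $y$ of $S'$ satisfies $x\preceq y$ for some initial state $x$ of $S$. *Fair ASE*, written $S\simeq S'$, means that both directions hold. Equivalently, the minimal classes among the initial states of $S$ and of $S'$ coincide.

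The *dual* of a system exchanges $\vee$ and $\wedge$, reverses the output order, and adds 1 to all priorities. Taking complements of satisfying sets shows that $R$ is legal exactly when $R^{-1}$ is legal for the duals. Dualization thus exchanges the two sides of the game and preserves ties.

**Example 1.** Use a single output.

(a) On both events $a,b$, let $q$ have formula $(1,q)\vee(1,r)$ and let $s$ have formula $(1,s)$. Let $\delta(r,a)=(2,r)$ and $\delta(r,b)=(1,s)$. Then $r$ is strictly below $q$, so moving to $r$ is dominated. Deleting that move destroys all accepting paths from $q$.

(b) For events $1,\dots,n$ with $n\ge2$, let $\delta(x_i,i)=(1,x_i)$ and $\delta(x_i,j)=(0,x_j)$ for $j\ne i$. All states are equivalent. Section 3.3 shows that every equivalent system still needs $n$ states.

## 3 MAIN RESULT

**Theorem 1.** *Let $k\in\{0,1\}$ and $d\ge1$, and let $S$ be an explicit system of size $m$ with priorities in $[k,d]$. In time $(m+d)^{O(d^2)}$ one can compute a system $S_{\min}\simeq S$ with the following properties.*

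1. *For every system $C\simeq S$ and every class $c$, we have $n_c(S_{\min})\le n_c(C)$. In particular, $S_{\min}$ has the fewest states.*
2. *If some $C\simeq S$ has priorities in $[k,d']$, then so does $S_{\min}$.*
3. *For given $k$, equivalent inputs give isomorphic outputs.*

*Within the same time, $S_{\min}$ can be turned into an equivalent explicit system with the same states and no new priorities.*

Adding 2 to all priorities makes any input eligible for both values of $k$. Thus the numbers of states and of priorities can be minimized together. Proofs that do not follow their statements are in the appendices.

### 3.1 Overview of the algorithm

The recursion works on a slightly more general problem.

**Definition 1.** The *support* $\operatorname{Supp}(c)$ of a class $c$ consists of the classes $c'$ such that every winning strategy from a tie of class $c$ has a finite play ending in a tie of class $c'$. The empty play counts. For a set $E$ of classes, $\operatorname{Supp}(E)$ is the union of their supports.

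**Definition 2.** An *instance* $(S,K,E,k)$ consists of a system $S$, a set $K$ of *counted* classes, a set $E$ of classes contained in $S$, and an integer $k\ge0$. A state is counted if its class is. Every path of $S$ that starts and ends in counted states must use only priorities $\ge k$.

**Definition 3.** A *solution* is a finite set $V$ of new states, with outputs and formulas. Their atoms lead either into $V$ or to uncounted states of $S$. Atoms of the latter kind are *exits*. In the combined system $S+V$ we require:

- **(S1)** The classes of the new states are exactly those in $K\cap\operatorname{Supp}(E)$, and all exits lead to classes in $\operatorname{Supp}(E)$.
- **(S2)** Atoms leading into $V$ have priority $\ge k$.

Initially all classes are counted, and $E$ is the set of minimal initial classes. A solution then has no exits, so it is a system by itself. The algorithm has five steps.

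- **Step 0:** Compute the classes and their supports.
- **Step 1:** Reduce the formulas, and stop if no counted class needs a counted successor.
- **Step 2:** Compute a tight potential.
- **Step 3:** Split the classes according to progress, and recurse with $k+1$.
- **Step 4:** Close the exits of the recursive solution with priority $k$.

We describe Steps 2–4 for even $k$. For odd $k$, apply them to the dual system with $k+1$, and undo the dualization on the split instance and on the solution. Definitions 1–3 are invariant under this operation.

### 3.2 Preserving equivalence modulo fair AS: correctness results

**Step 0: Computing supports.**

**Lemma 1.** *Let $x$ have class $c$.*

- *(a) We have $c'\in\operatorname{Supp}(c)$ iff every winning strategy from $(x,x)$ reaches a tie of class $c'$. Every system containing $c$ contains $\operatorname{Supp}(c)$.*
- *(b) If $c'\in\operatorname{Supp}(c)$, then $\operatorname{Supp}(c')\subseteq\operatorname{Supp}(c)$.*
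- *(c) Some winning strategy $\alpha_x$ from $(x,x)$ has all its ties in $\operatorname{Supp}(c)$.*

**Step 1: Reducing formulas.** For an action $u$, let $\bar u$ be the set of minimal classes among its successors. Write $\bar u\sqsubseteq\bar u'$ if every element of $\bar u'$ is $\ge$ some element of $\bar u$. This is a partial order on antichains. The *reduced formula* of $(x,a)$ has the $\sqsubseteq$-maximal sets $\bar u$ as its actions. This is the pruning of [1].

**Lemma 2.** *The reduced formulas of $x$ depend only on $[x]$ and mention only classes in $\operatorname{Supp}([x])$. A new state with output $H(x)$ and these formulas, each class being replaced by an atom leading to a state of $S$ in that class, is equivalent to $x$.*

Suppose that the reduced formulas of all classes in $K\cap\operatorname{Supp}(E)$ mention only uncounted classes. We then return one such new state per class, giving the exits priority $k$. By Lemma 2 this is a solution. By Definition 2, this case applies whenever $k$ exceeds the largest priority $d$ of $S$.

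**Step 2: Computing a tight potential.** A *potential* gives each state $x$ an integer vector $\varphi(x)$, indexed by the odd numbers in $[1,d+2]$, and an odd *threshold* $t(x)\in[1,d+2]$. Let $\varphi_i(x)$ be the truncation to indices $\le i$. We require that

$$\varphi_{t(x)}(x')=\varphi_{t(x)}(x)\quad\Longrightarrow\quad\varphi(x')=\varphi(x)\ \text{ and }\ t(x')=t(x).$$

The states with a given vector form a *block* $D$, with common threshold $t(D)$.

A finite path from $x$ to $x'$ with least priority $i$ has *type* $(x,i,x')$, where $i=\infty$ for the empty path. A type, and any path of that type, is:

- *neutral* (sign 0) if $x$ and $x'$ share a block and $i\ge t(x)$;
- *positive* (sign $+$) if it is not neutral and $\varphi_i(x)\ge\varphi_i(x')$, strictly when $i$ is odd;
- *negative* (sign $-$) otherwise.

Types are concatenated like paths.

**Lemma 3.** *Concatenating a neutral type on either side does not change the sign. The concatenation of two positive types is positive. An infinite concatenation of positive paths is accepting.*

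**Definition 4.** A winning strategy from a tie $(y,x)$, with $x$ in $S$, is *sound* if its right path has sign $\ge0$ at every tie it reaches. A potential is *tight* if both of the following hold.

- **(T1)** Every state $x$ has a sound strategy $\theta_x$ from $(x,x)$.
- **(T2)** Let $x,x'$ lie in a block $D$ with $t(D)\le d$. Every sound strategy from a tie $(y,x)$ reaches a tie whose right path ends in $x'$ and has least priority exactly $t(D)$.

Soundness survives composition on the left with a winning strategy from a tie. By Lemma 3, it also passes to the residual at any tie whose right path is neutral.

**Lemma 4.** *Every system has a tight potential.*

**Step 3: Splitting the classes.** Fix a tight potential. The *split system* $\hat S$ has states $(D,i,x)$, where $D$ is a block, $i\in[0,t(D)]$ and $x\in X$. The formulas of $(D,i,x)$ are those of $x$, with each atom $(j,x')$ replaced by

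$$\bigl(j,(D,\min(i,j),x')\bigr).$$

Its output is $([x],s)$, where $s$ is the sign of $(x_0,i,x)$ for any $x_0\in D$. Outputs are ordered by

$$(c,s)\le(c',s')\iff c<c'\ \text{ or }\ (c=c'\text{ and }s\le s').$$

For $x\in D$, put $\hat x=(D,t(D),x)$. The states $\hat x$ are exactly those of sign 0. Paths from $\hat x$ correspond to paths from $x$, and the output shows the sign of the path so far. This gives the following criterion, which also applies across two systems.

> **(†)** A winning strategy from $(y,x)$ wins from $(\hat y,\hat x)$ iff, at each of its ties, the sign of the left path is at most that of the right path.

The next lemma compares potentials that were computed independently.

**Lemma 5.** *Let $C$ and $S$ have tight potentials. Let $\Theta$ be a sound strategy from a tie $(y,x)$, with $y$ in $C$ and $x$ in $S$. Then $\Theta$ reaches a tie $(y^*,x)$ at which its residual is sound and wins from $(\hat y^*,\hat x)$.*

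*Proof.* Call a finite $\Theta$-play *returning* if it ends in a tie $(y',x)$ and its right path is neutral. The empty play is returning, and residuals after returning plays are sound. Suppose that none of these residuals wins from the corresponding pair $(\hat y',\hat x)$.

Take any returning play. By (†), some further segment ends in a tie $(y'',x'')$ with its left sign greater than its right sign. The right sign is $\ge0$ by soundness. Hence the left segment is positive and the right segment is neutral. The segment is nonempty, so $t(x)\le d$.

The residual $\Theta''$ at this tie is sound, and so is $\theta_{y''};\Theta''$. By (T2), the composition reaches a tie whose right path returns to $x$ with least priority $t(x)$. This is also a tie of $\theta_{y''}$, so the middle path has sign $\ge0$ in $C$. That middle path is the left path of $\Theta''$.

We have thus extended the returning play to another one, adding a positive left path and a right path of least priority $t(x)$. Repeat this forever. The left path is accepting by Lemma 3. The right path is not, because $t(x)$ is odd. This contradicts that $\Theta$ wins. ∎

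For a class $c$ of $S$, let $\operatorname{Min}_S(c)$ be the set of minimal elements of $\{[\hat x]:x\in X,\ [x]=c\}$. Let $\hat K$ consist of the classes with output $(c,0)$ for some $c\in K$, and put

$$\hat E=\bigcup_{c\in K\cap\operatorname{Supp}(E)}\operatorname{Min}_S(c).$$

**Lemma 6.** *The tuple $(\hat S,\hat K,\hat E,k+1)$ is an instance. Every class in $\operatorname{Supp}(\hat E)$ has an output $(c,s)$ with $c\in\operatorname{Supp}(E)$ and $s\ge0$.*

**Step 4: Closing the exits.** Let $\hat V$ solve the split instance. For a state $z$ of $\hat S+\hat V$, let $c(z)$ be the first component of its output. Fix a representative in $S$ of each uncounted class of $\operatorname{Supp}(E)$.

For $c\in\operatorname{Supp}(E)$, let $W(c)$ consist of the states $v\in\hat V$ with $c(v)\ge c$, together with the representatives of classes $\ge c$. This set is nonempty by (S1) and the definition of $\hat E$.

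We define $V$ on the same states as $\hat V$. Each $v$ receives the output of the class $c(v)$, and each exit $(i,z)$ is replaced by

$$\bigwedge_{w\in W(c(z))}(k,w).$$

Thus the controller earns the even priority $k$, and the environment chooses which task comes next.

**Lemma 7.** *In $S+V$, each new state $v$ has class $c(v)$.*

**Theorem 2.** *The algorithm terminates by level $k=d+1$ and returns a solution.*

*Proof.* Splitting introduces no new priorities, so Step 1 eventually applies. In the recursive case, (S1) follows from Lemmas 6 and 7, because $\hat E$ has a class over each $c\in K\cap\operatorname{Supp}(E)$. Property (S2) is immediate. ∎

### 3.3 Optimality results

**Lemma 8.** *If $S$ and $C$ both contain $c$, then $\operatorname{Min}_S(c)=\operatorname{Min}_C(c)$, for any choice of tight potentials.*

*Proof.* Let $x$ in $S$ and $y$ in $C$ have class $c$. A winning strategy from $(y,x)$ composed with $\theta_x$ is sound. Lemma 5 gives a state $y^*$ of $C$ in class $c$ with $\hat y^*\preceq\hat x$. The same holds with the systems exchanged. So each of the two finite sets has an element below any given element of the other, and their minimal elements coincide. ∎

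In Example 1(b), the singletons with threshold 1 are the blocks of a tight potential. The path from $\hat x_i$ has sign 0 while event $i$ repeats, and sign $+$ afterwards. The $\hat x_i$ are therefore pairwise incomparable, and Lemma 8 forces $n$ states.

**Theorem 3.** *The solution $V$ returned for $(S,K,E,k)$ satisfies $n_c(V)\le n_c(C)$ for every class $c$ and every system $C$ containing $E$. Up to isomorphism and the choice of exit targets within their classes, $V$ depends only on $(K,E,k)$.*

*Proof.* We use induction on the depth of the recursion. By Lemma 1, $C$ contains $\operatorname{Supp}(E)$. By Lemma 2, the stopping test and the result of Step 1 depend only on $(K,E,k)$. That result has one state per class of $K\cap\operatorname{Supp}(E)$, so both claims hold for it.

Otherwise assume, by duality, that $k$ is even. Give $C$ a tight potential. By Lemma 8, $\hat C$ contains $\hat E$. Summing the induction hypothesis over the classes $e$ with output $(c,0)$ gives

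$$n_c(V)=\sum_e n_e(\hat V)\le\sum_e n_e(\hat C)=n_c(C).$$

The first equality is Lemma 7. The last holds because the states of $\hat C$ with output $(c,0)$ are exactly the $\hat y$ with $[y]=c$.

Lemma 8 also shows that $(\hat K,\hat E)$ depends only on $(K,E)$. Step 4 uses only $k$, $K$, $\operatorname{Supp}(E)$, and $\hat V$ with the classes of its exits. This proves the second claim. ∎

*Proof of Theorem 1.* Let $S_{\min}$ be the solution of the initial instance, and declare initial its states with class in $E$. Theorem 2 gives $S_{\min}\simeq S$, and Theorem 3 gives items 1 and 3.

For item 2, run the algorithm on an explicit form of $C$. It stops by level $d'+1$. Every atom of its output was introduced in Step 4 at a level in $[k,d']$. By item 3, that output is $S_{\min}$. The running time and the explicit form are treated in Appendix B. ∎

**Remark.** The running time cannot be polynomial in both $m$ and $d$ unless P = NP, because deciding $x\preceq y$ is NP-hard for unbounded $d$ [17]. Add states $w,w'$ with a common fresh output and formulas $(0,x)\vee(0,y)$ and $(0,y)$. They are equivalent iff $x\preceq y$. By Theorem 3, requiring their classes in addition to $[x]$ and $[y]$ costs one state in that case and two otherwise. Any class can be required by giving it an initial predecessor with its own fresh output.

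## 4 CASE STUDY: SYNTHESIS WITH LIVENESS CONDITIONS

### 4.1 A general result on compositional synthesis

Consider explicit plants with one event and outputs ordered by equality. A *synthesis problem* consists of a finite non-blocking transition system $T$ and a specification $\Phi$. At each step a fully informed controller picks an action in the plant and one in $T$, and the environment picks the successors.

The specification constrains the plant's output sequence, the run of $T$, and a bit $b$ recording whether the plant's path is accepting. We require that changing $b$ from 0 to 1 never falsifies $\Phi$. This covers liveness obligations ($\psi\wedge b$) as well as fairness assumptions ($\psi\vee b$, where acceptance means that the assumption fails).

**Proposition 1.** *We have $S\preceq S'$ iff every synthesis problem solvable with plant $S$ is solvable with plant $S'$.*

Consequently, no reduction that is sound and complete for all such problems can use fewer states than $S_{\min}$.

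### 4.2 Minimal history-deterministic automata

An *alternating parity automaton* is a system with one output and one initial state. It accepts a word if the controller, knowing the word, can force an accepting path.

An automaton with language $L$ is *history-deterministic* [16] if both players can resolve their choices without seeing future events. That is, the controller can force acceptance on all words in $L$, and the environment can force rejection on all other words.

Let $B$ be a deterministic parity automaton for $L$. The two conditions on an automaton $A$ say precisely that $B\preceq A$ and $A\preceq B$. So the HD automata for $L$ form a single fair ASE class.

**Corollary 1.** *For every fixed number of priorities, explicit HD alternating parity automata can be minimized in polynomial time.*

We now recall the notions needed from [12]. A *layered automaton* is a sequence $T_1,\dots,T_\ell$ of deterministic partial transition systems over $\Sigma$, with transition-preserving parent maps $T_{k+1}\to T_k$. The first layer is complete and has an initial node.

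Its *leaves*, the childless nodes, are the states of an alternating automaton, which starts below the initial node. On event $a$, take the largest $k$ for which the leaf's layer-$k$ ancestor has an $a$-successor. The automaton moves with priority $k$ to a leaf below that successor. The controller chooses the leaf if $k$ is odd, and the environment does if $k$ is even.

A node of $T_k$ *strongly accepts* (for even $k$) or *strongly rejects* (for odd $k$) a word if it has an infinite run on the word, and at no point does a child of the current node have an infinite run on the remaining suffix. The automaton is *consistent* if no word is strongly accepted and strongly rejected by nodes with the same layer-1 ancestor.

It is shown in [12] that consistent layered automata are HD, and that each $\omega$-regular language $L$ has a canonical one, $A_L$. Every consistent layered automaton for $L$ has a subautomaton with a surjective morphism onto $A_L$, and hence has at least as many leaves. The following statement is conjectured there.

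**Theorem 4.** *Every HD alternating parity automaton for $L$ has at least as many states as $A_L$ has leaves.*

*Proof.* Run our algorithm from $k=1$ on a deterministic automaton for $L$ with priorities $\ge1$. It visits instances $(S_k,K_k,E_k,k)$ for $k=1,\dots,\ell$. All $S_k$ are deterministic. Thus equivalent states have equivalent successors, and supports are the sets of reachable classes.

Let $T_k$ have the nodes $K_k\cap\operatorname{Supp}(E_k)$ and the induced transitions between them. A node with output $(c,0)$ has parent $c$. By Lemma 6 this is a layered automaton. Every node before layer $\ell$ has a child, so the leaves are the nodes of $T_\ell$. These correspond bijectively to the states of $S_{\min}$. By Theorem 1, it suffices to show that this automaton is consistent and recognizes $L$.

Let $L(c)$ be the language accepted from the states of class $c$. It is unchanged on passing to the parent. We claim that words strongly accepted by $c$ lie in $L(c)$, and words strongly rejected by $c$ do not.

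By duality, let $c$ lie in an even layer $k$ and strongly accept $w$. Follow the path on $w$ from a state of $S_k$ in class $c$. At any state $x$ of this path, choose $e\in\operatorname{Min}_{S_k}([x])$ with $e\le[\hat x]$. This is a child of $[x]$, so its run on the remaining suffix eventually leaves $T_{k+1}$. The underlying class is still counted at that moment, so the sign is $+$ by Lemma 6. Since $e\le[\hat x]$, the corresponding path from $x$ is positive as well. Repeating this argument and applying Lemma 3 gives $w\in L(c)$. The claim follows, and with it consistency.

Now let $w\in L$. At each move of odd priority $k$, let the controller choose a leaf below a layer-$(k+1)$ node with an infinite run on the remaining suffix, if there is one. Suppose that the least priority occurring infinitely often is an odd $k$. Eventually the layer-$k$ ancestor follows an infinite run of $T_k$. By the claim, it does not strongly reject the remaining suffix. So from some point on it always has a child with an infinite run. The controller selects such a child at the next priority $k$, after which all priorities exceed $k$. This is a contradiction, so $w$ is accepted. Dually, words outside $L$ are rejected. ∎

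## 5 CONCLUSION AND FUTURE WORK

Fair alternating simulation equivalence admits canonical systems with the fewest states and priorities, and they are computable in polynomial time when the number of priorities is fixed. Unlike the result of [1], ours does not minimize the number of transitions. Further questions are (i) the complexity of minimizing transitions, (ii) whether the running time can be improved to $f(d)\,m^{O(1)}$, and (iii) extensions to stochastic and weighted systems.

## A CORRECTNESS AND REDUCTION PROOFS

**Proof of Lemma 1.** (a) Suppose that a winning strategy from a tie $(y,z)$ of class $c$ avoids ties of class $c'$. Compose it on the left and right with winning strategies from $(x,y)$ and $(z,x)$. The result starts from $(x,x)$ and also avoids these ties. The other implication is immediate. The copycat strategy from $(x,x)$ visits only classes of the system of $x$, which gives the second sentence.

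(b) Reach a tie of class $c'$ and apply the definition to the residual.

(c) For each class of the system outside $\operatorname{Supp}(c)$, take a winning strategy from $(x,x)$ that avoids ties of that class. Compose all of them, using copycat if there are none. ∎

**Proof of Lemma 2.** Let $x\simeq y$ and let $\bar u$ be maximal for $(x,a)$. The two simulations give actions $u'$ of $y$ and $u''$ of $x$ with $\bar u\sqsubseteq\bar u'\sqsubseteq\bar u''$, so these three sets are equal. The same argument applies to any action of $y$ above $\bar u$. Hence $\bar u$ is maximal for $(y,a)$, and by symmetry the reduced formulas agree.

Take a winning strategy from $(x,x)$ and a class $c'\in\bar u$. The strategy must answer $u$ by some $u'$ with $\bar u'=\bar u$. Let Spoiler pick an atom of $u'$ in class $c'$. Duplicator's atom in $u$ has class $\le c'$, and hence class $c'$ by minimality. This is a tie, so $c'\in\operatorname{Supp}([x])$.

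Between $x$ and the new state, in either direction, the relation $\preceq$ on atoms is legal. Duplicator plays it once and continues with winning strategies. ∎

**Proof of Lemma 3.** Concatenating a neutral type of block $D$ replaces an endpoint in $D$ by another endpoint in $D$. It changes the least priority only if the old and new values are both $\ge t(D)$. For such priorities, the type is neutral if its other endpoint lies in $D$. Otherwise the endpoints differ on $\varphi_{t(D)}$, and that comparison determines the sign. So the sign is unchanged.

Let $(x,i,x')$ and $(x',i',x'')$ be positive, and let $j=\min(i,i')$. Then $\varphi_j(x)\ge\varphi_j(x')\ge\varphi_j(x'')$, and one inequality is strict if $j$ is odd. If the concatenation were neutral, then $j\ge t(x)$ and these inequalities would put $x'$ in the block of $x$. The first factor would then be neutral. So the concatenation is positive.

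Suppose that an infinite concatenation of positive paths has an odd least recurring priority $j$. At the endpoints of the segments, $\varphi_j$ is eventually non-increasing and decreases infinitely often. This is impossible on a finite set. ∎

**Proof of Lemma 4.** Start with $\varphi=0$ and $t=1$. No path is negative, so (T1) holds. We refine the potential while preserving (T1).

Let $D$ be a block with threshold $t$, and consider a sound strategy from $(x,x)$ with $x\in D$. Call a tie *neutral* if its right path is. Say that the strategy *avoids $x'$* if no neutral tie has right state $x'$. Say that it *avoids $t$* if no neutral tie has a right path of least priority $t$.

The residual at a neutral tie $(y,x'')$ is sound and inherits either kind of avoidance. Composing it on the left with a winning strategy from $(x'',y)$ gives a strategy from $(x'',x'')$ with the same properties. We apply two rules.

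*Splitting.* Suppose that, for some $x'\in D$, the set $D'$ of states in $D$ with a sound strategy avoiding $x'$ is nonempty. The empty play shows that $x'\notin D'$. Double coordinate $t$ of all vectors, and then add 1 to it on $D\setminus D'$.

The result is a potential. The only types that change sign are the formerly neutral ones between $D'$ and $D\setminus D'$. Those entering $D'$ become positive, and those leaving it become negative. By the remark on residuals, a strategy avoiding $x'$ has all its neutral ties at right states in $D'$. It therefore stays sound. Sound strategies from states outside $D'$ stay sound too.

*Raising.* Suppose that $D$ cannot be split, that $t\le d$, and that some state of $D$ has a sound strategy avoiding $t$. This strategy reaches a neutral tie at every state of $D$. Its residuals show that every state of $D$ has a sound strategy avoiding $t$.

Raise the threshold of $D$ to $t+2$. Types within $D$ of priority $t$ become negative, those of priority $t+1$ become positive, and no other sign changes. So (T1) is preserved.

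The rules apply $O(|X|(d+1))$ times in total. When neither applies, take a sound strategy as in (T2), and compose it on the left so that it starts from $(x,x)$. It cannot avoid $t$, so it reaches a neutral tie with least right priority $t$. The residual cannot avoid $x'$, so it reaches a neutral tie at $x'$. This is also a tie of the original strategy, which proves (T2). ∎

**Proof of Lemma 6.** A nonempty path between counted states $\hat x,\hat x'$ is neutral. Its priorities are thus $\ge t(x)$, and $t(x)\le d$. By (T1) and (T2), $S$ has a cycle through the counted state $x$ with least priority $t(x)$. Hence $t(x)\ge k$. As $t(x)$ is odd and $k$ is even, $t(x)\ge k+1$. This proves the first statement.

Let $[\hat x]\in\hat E$. The strategy $\alpha_x;\theta_x$ is sound, and its ties lie in $\operatorname{Supp}(E)$ by Lemma 1. Lemma 5 with $C=S$ gives a sound residual $\Theta^*$ that wins from $(\hat y,\hat x)$ for some $y\simeq x$. By minimality of $[\hat x]$, this pair is a tie.

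Each class in $\operatorname{Supp}([\hat x])$ therefore occurs at a tie of $\Theta^*$ in $\hat S$. The two states there have the same output $(c,s)$, so this is also a tie in $S$. Thus $c\in\operatorname{Supp}(E)$, and $s\ge0$ by soundness. ∎

**Proof of Lemma 7.** Let $P$ be $\hat S+\hat V$ with each output $(c,s)$ replaced by the output of the class $c$. This replacement is monotone, so winning strategies in $\hat S+\hat V$ remain winning in $P$.

In $P$, a state $z=(D,i,x)$ is equivalent to its *base* $b(z)=x$. By (S1) and Lemma 1, each $v\in\hat V$ is equivalent in $\hat S+\hat V$ to some $\hat x$. Therefore every state $z$ has class $c(z)$ in $P$.

*First direction: if $[x]\le c(v)$, then $x\preceq v$ in $S+V$.* Duplicator follows a winning strategy from $(x,v)$ with right side in $P$. Whenever it relates an atom to an exit $(i,z)$, she relates that atom to all conjuncts that replaced the exit. This is legal.

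If Spoiler picks a conjunct $(k,w)$, then the left state has class $\le c(z)$. If $w$ is new, then $c(w)\ge c(z)$ and she starts again. If $w$ is a representative, she switches for good to a winning strategy in $S$.

The outputs are always correctly ordered. With finitely many switches, the last strategy wins the play. With infinitely many, the right path sees $k$ infinitely often and nothing smaller, so it is accepting.

*Second direction: if $v\simeq\hat x$ in $\hat S+\hat V$, then $v\preceq x$ in $S+V$.* For each state $y$ of $S$ with class in $K\cap\operatorname{Supp}(E)$, fix $v_y\in\hat V$ with $c(v_y)=[y]$ and a winning strategy $\lambda_y$ from $(v_y,\hat y)$. These exist because $\hat V$ represents all of $\operatorname{Min}_S([y])$. Take $v_x=v$.

A *link started at $y$* plays $\lambda_y$, and we read its right path as a path of $S$ from $y$. Suppose that its left path takes an exit to $z$ with $c(z)$ counted. Since $z$ is uncounted, its sign is not 0, and so it is $+$ by Lemma 6. The link is then *closed*, and continues as

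$$\alpha_{b(z)};\ \theta_{b(z)};\ \lambda',$$

where $\lambda'$ is the residual of $\lambda_y$. This is a winning strategy between states of $S$, with the following property.

> **(∗)** At every tie of a closed link, including one at the moment of closing, the class lies in $\operatorname{Supp}(E)$ and the link's whole right path from $y$ is positive.

The first part holds because the tie is a tie of $\alpha_{b(z)}$. For the second, the path produced by $\theta_{b(z)}$ has sign $\ge0$. Following it from $z$ therefore leads to a state of sign $+$, by Lemma 3. As $\lambda'$ wins in $\hat S$ and the underlying classes are equal, its right state also has sign $+$.

Duplicator maintains a stack of links $L_1,\dots,L_h$, all closed except $L_h$, and plays $L_h;\dots;L_1$. Thus $L_h$ reads the actual left path, each link feeds the preceding one, and $L_1$ produces the actual right path. Initially there is one link, started at $x$.

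When $L_h$ takes an exit to $z$, she determines a state $y$ of $S$ as follows.

- If $c(z)$ is uncounted, let $y=b(z)$.
- Otherwise she closes $L_h$. If some link is now at a tie, let $j$ be the least index of such a link, and let $y$ be its current right state. If none is, let $j=h+1$ and $y=b(z)$.

By Lemma 6 and (∗), $[y]\in\operatorname{Supp}(E)$. Moreover, $[y]$ lies between $c(z)$ and the class of the actual right state. She now selects a conjunct $w\in W(c(z))$.

- If $[y]$ is uncounted, $w$ is its representative, and she switches for good to a winning strategy in $S$.
- Otherwise $w=v_y$. She discards $L_j,\dots,L_h$ and starts a new link $L_j$ at $y$.

Formally, she computes $w$ for each pair $(e,f)$ of her relation in which $e$ is an exit, and offers $((k,w),f)$ instead. If several pairs produce the same offered pair, she fixes one of them as its origin. The new relation is legal because the conjunction that replaced $e$ implies each selected conjunct. The outputs are always correctly ordered.

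If finitely many exits occur, she eventually follows a fixed composition of winning strategies, and wins. Suppose that infinitely many occur. When $L_j$ is started, none of $L_1,\dots,L_{j-1}$ is at a tie. These links give a strict chain of $j$ classes of $S$, so $j\le|X|$.

Let $j$ be the least index at which links are started infinitely often. Eventually $L_1,\dots,L_{j-1}$ are never discarded, and each link at index $j$ is replaced only at one of its own ties. By (∗), the right path at index $j$ is eventually a concatenation of positive paths. It is therefore accepting. The fixed winning strategies $L_{j-1},\dots,L_1$ then make the actual right path accepting. ∎

## B OTHER PROOFS

**Running time in Theorem 1.** Let the input have $n$ states. Every instance has $n$ counted states, since the counted states of $\hat S$ are the $\hat x$ with $x$ counted. It suffices to build the states $(D,i,x)$ whose block $D$ contains a counted state. Each split then multiplies the size by at most $n(d+4)$. All instances thus have size $(m+d)^{O(d)}$. They are explicit, because splitting, with or without dualization, preserves the shape of formulas.

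Classes, supports and the rules of Lemma 4 require polynomially many tests. Each test is a four-move simulation game with an additional safety condition. This condition depends on the current pair and on the least priority seen so far on one side. Tests for the dual system use the same game with the sides exchanged.

Apart from safety, Duplicator's objective is a disjunction of two parity conditions, which is a Rabin condition with $O(d)$ pairs. A Rabin game of size $N$ with $r$ pairs can be solved, together with a positional strategy winning on the whole winning region, in time $(Nr)^{O(r)}$ [18]. So all tests take time $(m+d)^{O(d^2)}$. Each of the at most $d+1$ applications of Step 4 multiplies formula sizes by $(m+d)^{O(d)}$, which respects the same bound.

To obtain an explicit system, play $S$ on the left against $S_{\min}$ on the right as follows. Spoiler picks an event $a$ and a left action $u$. The right formula is then evaluated, with Duplicator choosing at $\vee$ and Spoiler at $\wedge$. Finally Duplicator picks an atom of $u$. Compute a positional winning strategy for this game.

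For each $x\preceq v$, each $a$ and each action $u$ of $\delta(x,a)$, the right atoms reachable in that round form a satisfying set of $\delta(v,a)$. Take these sets as the actions of $(v,a)$. There are at most $m$ of them, and there is at least one because $S$ contains $[v]$. The new version of $v$ is below the old one by copycat. It is above every $x\preceq v$ by the computed strategy. Hence its class is unchanged. ∎

**Proof of Proposition 1.** Suppose that $S\preceq S'$. Run the controller for $S$ on a simulated left path, and translate its actions by Duplicator's strategy. The plant outputs and the run of $T$ are preserved, and $b$ can only increase. So $\Phi$ holds.

For the converse, call the atoms of $S$ and the pairs $(0,x)$ with $x\in X_0$ *names*. Construct $T$ as follows. Before step $t$, the environment announces a map $g_t$ that assigns to each name an action of its state. The controller's action in $T$ is a name $n_t$, which is recorded in the run. Let $\Phi$ require that:

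- the state of $n_0$ is initial, and $n_{t+1}\in g_t(n_t)$ for all $t$;
- the state of $n_t$ has the plant's output at time $t$;
- if $n_0n_1\dots$ is accepting, then $b=1$.

With plant $S$, the controller wins by naming the latest atom (at first, the initial state) and playing $g_t(n_t)$. By assumption, some controller therefore wins with plant $S'$.

Fix a history up to the arrival of $S'$ in its $t$-th state, with $g_t$ still open. There is a name $n$ such that, for every action $u$ of its state, some $g_t$ with $g_t(n)=u$ makes the controller name $n$. Otherwise, choose a failing action $u_n$ for each name $n$. The controller's answer to the map $n\mapsto u_n$ would give a contradiction.

Duplicator answers with this $n$. When Spoiler picks $u$, she fixes a corresponding $g_t$ and copies the controller's action in $S'$. Since $\Phi$ holds on every resulting play, this strategy is legal and winning. ∎
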